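\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gep}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\wk}[1]{|#1|_{\mathrm w}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\title[Chaos in the kinetic mean-field FitzHugh-Nagumo model]
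{A Lorenz-type attractor induced by noise and interaction in the kinetic mean-field FitzHugh-Nagumo model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an infinite population of identical FitzHugh-Nagumo neurons whose voltages receive independent noises and a linear mean-field coupling. The law of a neuron solves a deterministic nonlinear Fokker-Planck equation, which is known to have stationary and periodic states. We prove that, for an open set of parameters, this equation has a chaotic attractor of Lorenz type. The attractor is asymptotically stable and transitive, its periodic solutions are dense, its topological entropy is positive, and the mean voltage depends sensitively on the initial law. The proof concerns the exact equation, with degenerate noise and cubic nonlinearity. It uses no moment closure and no numerical computation.
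\end{abstract}

\maketitle

\section{Introduction}

\subsection{The kinetic mean-field FitzHugh-Nagumo model}
This paper deals with the McKean-Vlasov equation
\begin{equation}\label{eq:model}
\left\{\begin{array}{l}
\dd X_t=\delta\left(X_t-\frac{X_t^3}{3}-Y_t\right)\dd t-K\left(X_t-\bE[X_t]\right)\dd t+\sqrt2\sigma\dd B_t,\\[2pt]
\dd Y_t=\frac{\delta}{c}\left(X_t+a-bY_t\right)\dd t,
\end{array}\right.
\end{equation}
where $B$ is a real Brownian motion, $a\in\bbR$ and $b,c,\delta,K,\sigma>0$. It describes the voltage $X$ and the recovery variable $Y$ of a typical neuron in a large network coupled by electrical synapses \cite{BFT,MQT}. The law $\mu_t$ of $(X_t,Y_t)$ solves
\begin{equation}\label{eq:PDE}
\partial_t\mu_t=\sigma^2\partial_x^2\mu_t-\partial_x\Big(\big[\delta(x-\tfrac{x^3}3-y)-K(x-\bE[X_t])\big]\mu_t\Big)-\tfrac\delta c\,\partial_y\big((x+a-by)\mu_t\big),
\end{equation}
and by a solution of \eqref{eq:PDE} we always mean such a curve of laws. The drift is one-sided Lipschitz, so \eqref{eq:model} is well posed for square integrable data \cite{dRST}. By synchronous coupling, \eqref{eq:PDE} defines a continuous semiflow on the Wasserstein space $(\cP_2,W_2)$. For data with bounded sixth moments it is also continuous in the parameters.

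\subsection{From collective rhythms to collective chaos}
Lu\c con and Poquet \cite{LP} proved that \eqref{eq:PDE} can have a stable cycle created by noise and interaction. In their regime, $\delta\ll1$, the mean of the population is governed by a planar system. This leaves a basic question open: is the collective dynamics always as simple as that of a planar system, or can the population do what no single neuron can do for any choice of parameters?

Simulations have long suggested the second answer. For a closely related network, Zaks, Sailer, Schimansky-Geier and Neiman \cite{ZSSN} observed irregular oscillations of the mean field, and found period doubling and chaos in a Gaussian closure of the moment equations. We prove here that the exact equation \eqref{eq:PDE} has chaotic attractors. Throughout, \emph{chaos} refers to the deterministic evolution of the law $\mu_t$, not to the trajectories of one noisy neuron, nor to propagation of chaos.

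\subsection{Heuristics: the spread of the population as a third variable}\label{sec:heur}
For $b$ and $c$ close to $1$ and $a$ close to $0$, a neuron near the origin is a weakly damped Duffing oscillator. We choose the coupling so that it ties each neuron to the mean by a stiff spring, of frequency $\go\gg1$. The mean does not feel this spring, and moves in a double well on times of order one. Its position modulates the stiffness and the damping of the fast oscillations, hence the variance of the population. The variance relaxes at a rate $\gamma$ of order one, and acts back on the mean through $\bE[X_t^3]$. If $x$ is the rescaled mean and $z$ the rescaled deficit of variance, this leads to
\begin{equation}\label{eq:ELM}
\ddot x\approx x-x^3+\tau\dot x+xz,\qquad \dot z\approx-\gamma z+\theta x^2,
\end{equation}
where $\tau$ is small and $\theta>0$ is of order $1/\go$. The coefficient $\theta$ is due to the noise.

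System \eqref{eq:ELM} is an extended Lorenz model. Consider a trajectory close to the two homoclinic loops of $\ddot x=x-x^3$. If it passes the saddle with energy $E$, it stays there for a time $\log(1/|E|)$, so the value of $z$ inherited from the previous loop has size $\theta|E|^\gamma$. For $\gamma<1$ this matters at the scale $|E|\asymp\theta^{1/(1-\gamma)}$. After rescaling and tuning $\tau$, the successive energies should be iterates of
\begin{equation}\label{eq:g}
g(y)=y-1+\tfrac{12}5|y|^\gamma .
\end{equation}
For $\gamma$ close to $1$, this map is expanding on an invariant interval.

There are two obstacles to a proof. First, the relevant energy scale is far smaller than the errors in \eqref{eq:ELM}, and trajectories spend arbitrarily long times near the saddle. We therefore estimate differences of exact solutions, with exponentially fading memory. Second, in the linear approximation the covariance matrix has three modes with the same decay rate. Two of them oscillate, and could fold the return map. We choose the noise large enough for the frequency of a neuron to depend noticeably on its amplitude. The resulting loss of phase coherence damps the two oscillating modes and leaves the third unchanged.

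\subsection{Main result}
Given a level $\alpha>0$, a \emph{pulse} of a solution is a maximal time interval on which $|\bE[X_t]|>\alpha$. Its sign is that of $\bE[X_t]$.

\begin{theorem}\label{th:main}
There is a nonempty open set $\cU\subset\bbR\times(0,\infty)^5$ such that, for every $(a,b,c,\delta,K,\sigma)\in\cU$, equation \eqref{eq:PDE} has a compact invariant set $\cA\subset\cP_2$ with the following properties, for some $\alpha>0$.
\begin{enumerate}
\item[(i)] \emph{Attraction.} For all $M_6,r>0$ there is $r'>0$ such that, if $\mu_0$ has sixth moment at most $M_6$ and $\dist_{W_2}(\mu_0,\cA)\le r'$, then
\[
\sup_{t\ge0}\dist_{W_2}(\mu_t,\cA)\le r\qquad\text{and}\qquad\lim_{t\to\infty}\dist_{W_2}(\mu_t,\cA)=0 .
\]
\item[(ii)] \emph{Transitivity.} $\cA$ contains a stationary solution and a dense forward trajectory. Nonconstant periodic solutions are dense in $\cA$.
\item[(iii)] \emph{Sensitivity of the mean voltage.} Every $\mu_0\in\cA$ is a limit of laws $\mu_0'\in\cA$ such that $\sup_{t\ge0}|\bE[X_t]-\bE[X'_t]|\ge\alpha/2$.
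\item[(iv)] \emph{Symbolic dynamics.} Let $(s_n)_{n\in\mathbb Z}$ be any sequence of signs whose runs all have length at least two. Up to time translation, exactly one solution $(\mu_t)_{t\in\bbR}$ in $\cA$ has successive pulses of signs $(s_n)$. The semiflow on $\cA$ has positive topological entropy.
\end{enumerate}
\end{theorem}

\begin{rem}
The set $\cU$ is open, so the chaos is robust and does not require the symmetry $a=0$. After a time change that sets $\delta=1$, our parameters satisfy $K\asymp\go^{-2}$, $\sigma^2\asymp\go^{-7}$ and $(a,b,c)\to(0,1,1)$ as $\go\to\infty$. Chaos thus occurs for arbitrarily weak noise and coupling.
\end{rem}

\begin{rem}
Both noise and interaction are needed. If $K=0$, then \eqref{eq:model} is a Markov diffusion with an invariant law, and its transition laws are equivalent to Lebesgue measure, as in Lemma~\ref{lem:nustar}. By Doob's theorem all solutions converge. If $\sigma=0$, Dirac masses remain Dirac masses and follow a planar flow. Moreover, \eqref{eq:energy} without its noise term shows that the spread of the population then decays exponentially, as long as the mean voltage and its derivative stay in the range they occupy on $\cA$.
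\end{rem}

\subsection{Comments and existing literature}
\subsubsection{On mean-field dynamics}
For \eqref{eq:PDE}, stationary solutions and their stability under weak coupling are studied in \cite{MQT}, concentration under strong coupling in \cite{QT}, and stable cycles in \cite{LP}. Cycles for elliptic versions of the model are constructed in \cite{LPell,LPreg}. Noise-induced periodicity in McKean-Vlasov equations goes back to \cite{Sch}. In firing-rate models with linear intrinsic dynamics, Gaussian laws are preserved and the moments solve a closed system \cite{THF}. No such closure holds here. Macroscopic chaos is also a long-standing topic for globally coupled maps \cite{Tan,AT}. To our knowledge, no chaotic invariant set, attracting or not, had been proved to exist for \eqref{eq:PDE}.

\subsubsection{On Lorenz attractors}
The set $\cA$ has the structure of the geometric models of \cite{ABS,GW}: a saddle, two separatrices, and a discontinuous return map that expands one direction and contracts all the others. The growth argument of Lemma~\ref{lem:growth} is modelled on the classical one for these models. The idea of obtaining such attractors from a double homoclinic loop is due to Shilnikov; see \cite{Rob,Ryc,OT}. Ovsyannikov and Turaev \cite{OT} treat the ordinary differential equation \eqref{eq:ELM} with the opposite sign of $\theta$, near a loop with zero saddle value. We use instead a small separatrix value, as in the flip bifurcations of \cite{Ryc,GH}. These results concern smooth finite-dimensional flows, and we do not apply them: the return map is estimated directly on the space of laws. The damping mechanism behind \eqref{eq:psi} is the line broadening of a noisy nonlinear oscillator, computed by Dykman and Krivoglaz \cite{DK}.

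\subsubsection{What is not covered}
The set $\cU$ is thin and the level $\alpha$ is small. For our parameters an isolated neuron has three equilibria, so the theorem does not reach the excitable regime simulated in \cite{ZSSN}. We do not construct a physical measure on $\cA$. We do not study the finite network on long time scales either; for cycles of elliptic models this is done in \cite{LPdiff}.

\subsection{Organization of the paper}
Section~\ref{sec:contr} shows that the centered law is determined, up to a rapidly fading memory, by its energy and by the mean. Section~\ref{sec:red} derives \eqref{eq:ELM} with Lipschitz bounds on the errors. Section~\ref{sec:return} analyses the return map near the homoclinic loops, and Section~\ref{sec:attr} proves Theorem~\ref{th:main}. An interpolation inequality is proved in the appendix.

\section{Moment estimates and contraction of the centered law}\label{sec:contr}

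\subsection{Change of variables}
We use six new parameters $\rho,\kappa,\go,\tau,k,\hat a$, and we set
\[
\gamma=2\rho,\qquad\iota=(\gamma+\tau)\go^{-2},\qquad\gep=\go^{-1/8}.
\]
We always assume $\rho\in[0.45,0.5]$, $\kappa\in(0,1)$, $k>0$ and $|\tau|\le\gep^3$. The original parameters and the level $\alpha$ are given by
\begin{equation}\label{eq:param}
\begin{gathered}
K=k\iota,\qquad\delta=\iota^{-1}-\rho+K,\qquad\delta^2/c=\go^2+\iota^{-2},\qquad\delta b/c=\iota^{-1}+\rho,\\
\alpha^2=3\iota/\delta,\qquad\sigma^2=2\rho\kappa\go^3\iota^2\alpha^2,\qquad a=-c\alpha\hat a/\delta^2 .
\end{gathered}
\end{equation}
These relations can be solved smoothly for $\rho,\iota,\go,k,\kappa,\hat a$ in turn, so the change of parameters is an open map. The variables $\hat X=X/\alpha$ and $V=(X/\iota-\delta Y)/\alpha$ satisfy
\[
\dd\hat X=(V-\rho\hat X)\dd t+\iota\dd J,\qquad\dd V=(\hat a-\go^2\hat X-\rho V)\dd t+\dd J,
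\]
with $\dd J=(k\bE[\hat X]-\hat X^3)\dd t+2\sqrt{\rho\kappa\go^3}\dd B$. We identify $\mu$ with the \emph{state} $(m,\nu)$, where $m_1=\bE[\hat X]$, $m_2=(\iota k-\rho)m_1+\bE[V]$, and $\nu$ is the law of the centered vector
\[
Z=(\kappa\go)^{-1/2}\big(\hat X-\bE[\hat X],\ \go^{-1}(V-\bE[V])\big).
\]
Points of the plane are written $\zeta=(\xi,\eta)=\xi+i\eta$. With
$G=m_1^3+3\kappa\go m_1\nu(\xi^2)+(\kappa\go)^{3/2}\nu(\xi^3)$, the mean solves
\begin{align}
\dot m_1&=m_2-\iota G,\label{eq:m1}\\
\dot m_2&=(\iota k-\gamma)m_2+\big(k(1+\rho\iota)-\go^2-\rho^2\big)m_1-\big(1+\iota(\iota k-\rho)\big)G+\hat a.\label{eq:m2}
\end{align}
The process $Z$ has the time-dependent generator
\begin{equation}\label{eq:gen}
\cL=\go R-\rho\,\zeta\cdot\nabla+2\rho\,\partial_e^2-\big(U'-\nu(U')\big)\partial_e,
\end{equation}
where $R=\eta\partial_\xi-\xi\partial_\eta$, $e=(\iota\go,1)$, primes on $U$ denote $\partial_\xi$, and
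\[
U=\tfrac\kappa4\xi^4+\sqrt{\kappa/\go}\;m_1\xi^3+\tfrac32\go^{-1}m_1^2\xi^2 .
\]

The constants are chosen in this order: a large time $T_0$, a small $\kappa$, a value $\rho<\frac12$ close to $\frac12$, a rate $\beta>1$, and finally $\go$. All statements are for $\go$ large, and $o(1)$ refers to $\go\to\infty$. We write $C_0$ for absolute constants. The constants $C$, and those in $O(\cdot)$, may depend on $T_0,\beta$ and, locally uniformly, on $\kappa,\rho$. They do not depend on $\go,\tau,k,\hat a$.

\subsection{Moment estimates}
Let
\[
H=\tfrac12|\zeta|^2+\tfrac{\kappa}{4\go}\xi^4,\qquad H_m=\tfrac12|\zeta|^2+\go^{-1}U .
\]
The coefficients of $\cL$ are called \emph{moderate} when $|m_1|\le4$, $|\dot m_1|\le5$ and $|\nu(U')|\le1$.

\begin{lemma}\label{lem:mom}
Suppose that the coefficients are moderate on $[s,t]$, and let $Z$ be the diffusion with generator $\cL$ started from $\zeta$ at time $s$. Then
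\begin{align}
\bE\big[e^{\lambda H(Z_t)}\big]&\le\exp\big(2\lambda e^{-(t-s)/10}H(\zeta)\big)+C_0,&&0\le\lambda\le\tfrac1{40},\label{eq:moma}\\
\bE\big[e^{\lambda\int_s^t(1+H(Z_r))\dd r}\big]&\le\exp\big(C_0\lambda(t-s+H(\zeta))\big),&&0\le\lambda\le\tfrac1{100}.\label{eq:momb}
\end{align}
\end{lemma}

\begin{proof}
We have $\partial_eH_m=\eta+\iota\go\xi+\iota U'$ and $\go RH_m=\eta U'$. Hence
\begin{multline}\label{eq:energy}
(\partial_t+\cL)H_m=-\gamma H_m+\go^{-1}\big(\dot m_1\partial_{m_1}U+\gamma U-(3\rho+\tau)\xi U'\big)\\
+2\rho\big(|e|^2+\iota^2\go U''\big)-\iota U'^2+\nu(U')\,\partial_eH_m .
\end{multline}
Since $\sqrt{\kappa/\go}\,|\xi|^3\le3H$, the quantities $U-\frac\kappa4\xi^4$, $\xi U'-\kappa\xi^4$ and $\partial_{m_1}U$ are $O(H)$. In particular $H_m=(1+O(\go^{-1}))H$. Moreover $(\partial_eH_m)^2\le5H_m+2\iota^2U'^2$ and $|\partial_eH_m|\le C_0+\frac\rho{10}(\partial_eH_m)^2$. For $0\le\lambda'\le\frac1{20}$ this gives
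\[
(\partial_t+\cL)e^{\lambda'H_m}\le\lambda'\big(C_0-\tfrac\rho2H_m\big)e^{\lambda'H_m}.
\]
With $\lambda'=5\lambda$, the associated supermartingale yields \eqref{eq:momb}. With $\lambda'(r)=\sqrt2\lambda e^{-(t-r)/10}$, the drift of $e^{\lambda'(r)H_m(Z_r)}$ is at most $C_0\lambda'(r)$, which yields \eqref{eq:moma}.
\end{proof}

By \eqref{eq:moma}, there is an absolute constant $M$ with the following two properties, valid while the coefficients are moderate.
\begin{itemize}
\item[(M1)] If $\nu_0(e^{H/40})\le M$, then $\nu_t(e^{H/80})\le2M$ for $t\ge0$, and $\nu_t(e^{H/40})\le M$ for $t\ge20$.
\item[(M2)] If $(\nu_s)_{s\le t}$ is defined on a half-line and is tight, then $\nu_t(e^{H/40})\le M$.
\end{itemize}
For (M2), truncate $e^{H/40}$, use Jensen's inequality and let $s\to-\infty$.

Put $W=\exp(10^{-6}H)$. For $C^3$ functions $f$ and signed measures $\pi$, define
\[
\|f\|_j=\max_{0\le i\le3}\sup\frac{|D^if|}{W^j},\qquad\wk{\pi}=\sup_{\|f\|_1\le1}|\pi(f)|,\qquad\|\pi\|=\sup_{\|f\|_4\le1}|\pi(f)| .
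\]
The set of laws with $\nu(e^{H/80})\le2M$ is weakly compact. By the Arzel\`a-Ascoli theorem, both norms induce on it the weak topology, as does $W_2$. Let $\cL_*$ be the operator \eqref{eq:gen} with $m_1=0$ and without the term $\nu(U')$.

\begin{lemma}\label{lem:nustar}
$\cL_*$ has a unique invariant law $\nu_*$. It is symmetric under $\zeta\mapsto-\zeta$, continuous in the parameters, and satisfies $\nu_*(e^{H/40})\le M$. Moreover $|\nu_*(Rf)|\le C\go^{-1}\|f\|_{16}$ and $\nu_*(\xi^2)=1+O(\go^{-1})$.
\end{lemma}

\begin{proof}
Existence and the moment bound follow from \eqref{eq:moma} and (M2). The nonlinear part of the drift is parallel to the noise direction $e$. By Girsanov's theorem and non-explosion, the transition laws are equivalent to those of the linear diffusion. The latter are nondegenerate Gaussians, because $e$ is not an eigenvector of the linear drift. So every invariant law is equivalent to Lebesgue measure, and there is only one. Symmetry and continuity follow from uniqueness and tightness. The bound on $\nu_*(Rf)$ comes from $\nu_*(\cL_*f)=0$. With $f=\xi\eta$ it gives $\nu_*(\xi^2-\eta^2)=O(\go^{-1})$, while \eqref{eq:energy} gives $\nu_*(|\zeta|^2)=2+O(\go^{-1})$.
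\end{proof}

\begin{definition}
Write $\hat\nu=\nu-\nu_*$. A state is \emph{admissible} if $|m|\le4$, $\nu(e^{H/80})\le2M$ and $\wk{\hat\nu}\le\go^{-1}$. An \emph{admissible path} is a curve of admissible states that evolves according to \eqref{eq:m1} and \eqref{eq:gen}.
\end{definition}

Along an admissible path the coefficients are moderate, with $\nu(U')=O(\go^{-1/2})$. We do not impose \eqref{eq:m2}, so the constant path $(0,\nu_*)$ is admissible even when $\hat a\neq0$.

\subsection{Contraction}
Let $P_{s,t}$ be the Markov propagator of $\cL$ along an admissible path.

\begin{lemma}\label{lem:prop}
Let $T_0\ge30$ and let $\kappa$ be small, depending on $T_0$. If $0\le t-s\le2T_0$, then $\|P_{s,t}f\|_{4j}\le C_0\|f\|_j$ for $j\in\{1,4\}$. If also $t-s\ge T_0$, then
\[
\|P_{s,t}f\|_4\le C_0\|f\|_4,\qquad|D^3P_{s,t}f|\le C_0\big(e^{-3\rho T_0}+\sqrt\kappa\big)\|f\|_4\,W^2 .
\]
\end{lemma}

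\begin{proof}
The derivatives of $U$ of orders $2$, $3$ and $4$ are bounded by $C_0\kappa(1+H)$. Put $I=C_0\kappa\int_s^t(1+H(Z_r))\dd r$. The rotation is an isometry, so Gr\"onwall's lemma gives, for the derivatives of $\zeta\mapsto Z_t$,
\[
|DZ_t|\le e^{-\rho(t-s)+I},\qquad|D^2Z_t|\le Ie^{2I},\qquad|D^3Z_t|\le C_0Ie^{4I}.
\]
By \eqref{eq:momb}, $\bE[e^{10I/\sqrt\kappa}]\le2W^2$ for $\kappa$ small, and hence $\bE[I^2e^{8I}]\le2\kappa W^2$. By \eqref{eq:moma}, $\bE[W^{2j}(Z_t)]\le C_0W^{4j}$, and $\bE[W^8(Z_t)]\le C_0W^2$ when $t-s\ge30$. Now differentiate $\bE[f(Z_t)]$ and apply the Cauchy-Schwarz inequality. In the third derivative, every term other than $D^3f\,(DZ_t)^{\otimes3}$ carries a factor $I$.
\end{proof}

We next identify the damping of the oscillating part of the covariance. Up to coefficients of order $\go^{-1/2}$, the operator $\cL-\go R$ equals $\cL_0=-\rho\zeta\cdot\nabla+2\rho\partial_\eta^2-\kappa\xi^3\partial_\eta$. The average of $\cL_0$ over rotations is
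\[
\bar\cL_0=\rho(\partial_\xi^2+\partial_\eta^2-\zeta\cdot\nabla)+\tfrac38\kappa|\zeta|^2R .
\]
Define
\begin{equation}\label{eq:psi}
\psi=\zeta^2e^{-\varpi|\zeta|^2},\qquad\varpi=\tfrac14\big(\sqrt{1+3i\kappa/\rho}-1\big),\qquad\Lambda=-\gamma(1+6\varpi).
\end{equation}
Then $R\psi=-2i\psi$, and
\[
\bar\cL_0\psi=\big[\Lambda+(4\rho\varpi^2+2\rho\varpi-\tfrac34i\kappa)|\zeta|^2\big]\psi=\Lambda\psi .
\]
We have $\re\varpi>0$ and $\|\psi-\zeta^2\|_1\le C_0\kappa$. Once $\kappa$ is fixed, we may therefore choose $\rho<\frac12$ close to $\frac12$, and then $\beta$, so that
\begin{equation}\label{eq:beta}
0.99<\gamma<1<\beta<\min(\tfrac54,-\re\Lambda).
\end{equation}
We take $\gamma$ so close to $1$ that the function \eqref{eq:g} also satisfies
\begin{equation}\label{eq:gnum}
\begin{gathered}
|g(y)-(y-1+2.4|y|)|<10^{-4}\ \text{ on }[-2,2],\\
g'<-1.395\ \text{ on }[-2,0),\qquad g'>3.395\ \text{ on }(0,2].
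\end{gathered}
\end{equation}

The symbol $\Delta$ denotes the difference of a quantity between two paths. For a function $n$ of time, write $n^\sharp(t)=\sup_{0\le r\le t}e^{-\beta(t-r)}|n(r)|$. Set $N(t)=\wk{\Delta\nu_t}$ for $0<t<T_0$, and $N(t)=\|\Delta\nu_t\|$ otherwise.

\begin{proposition}\label{prop:slave}
For $T_0$ large and $\kappa$ small, any two admissible paths satisfy
\[
N^\sharp(t)\le C\Big(e^{-\beta t}\|\Delta\nu_0\|+\big(\Delta\nu(H)\big)^\sharp(t)+\go^{-3/2}(\Delta m)^\sharp(t)\Big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Duhamel's formula and averaging.} Call the paths $(m,\nu)$ and $(m',\nu')$, with generators $\cL$ and $\cL'$. Let $0\le t-s\le2T_0$, $\|f\|_4\le1$, and $f_r=P_{r,t}f$ for the first path. Then $\|f_r\|_{16}\le C_0$ and
\[
\Delta\nu_t(f)=\Delta\nu_s(f_s)+\int_s^t\nu'_r\big((\cL-\cL')f_r\big)\dd r .
\]
Since $\nu(\xi^2)$ and $\nu'(\xi^2)$ equal $1+O(\go^{-1})$,
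\[
\cL-\cL'=-3\sqrt{\kappa/\go}\,\Delta m_1\,(\xi^2-1)\partial_e-3\go^{-1}\Delta(m_1^2)\,\xi\partial_e+\Theta\,\partial_e,
\]
with $|\Theta|\le C_0\kappa\wk{\Delta\nu}+C\go^{-3/2}|\Delta m|$. In the first two terms we may replace $\partial_e$ by $\partial_\eta$, at the cost $C\go^{-3/2}|\Delta m|$. We also write $\xi\partial_\eta=\frac12(\xi\partial_\eta+\eta\partial_\xi)-\frac12R$. Lemmas~\ref{lem:nustar} and~\ref{lem:interp} give $\nu'_r(Rf_r)=O(\go^{-1/2})$, so the term with $R$ has the same cost.

The vector fields $(\xi^2-1)\partial_\eta$ and $\xi\partial_\eta+\eta\partial_\xi$ have zero average over rotations. Each is therefore a commutator $[R,S]$ with a polynomial vector field $S$. Now
\[
\frac{\dd}{\dd r}\nu'_r(Sf_r)=\nu'_r(\cL'Sf_r-S\cL f_r)=\go\,\nu'_r([R,S]f_r)+O(1),
\]
since the remainder involves at most three derivatives of $f_r$. An integration by parts in $r$ thus gains a factor $\go^{-1}$. By \eqref{eq:m1}, $|\Delta\dot m_1|\le C(|\Delta m|+\wk{\Delta\nu})$, and we obtain
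\begin{multline}\label{eq:duh}
|\Delta\nu_t(f)-\Delta\nu_s(f_s)|\le\int_s^t\big(C_0\kappa|\nu'_r(\partial_ef_r)|+C\go^{-1}\big)N(r)\dd r\\+C\go^{-3/2}\sup_{[s,t]}|\Delta m| .
\end{multline}
Take $s=0$ and $\kappa T_0$ small. Then \eqref{eq:duh} and Lemma~\ref{lem:prop} prove the proposition for $t\le2T_0$. From now on $t\ge2T_0$ and $s=t-T_0$.

\emph{Step 2: the modes of order at least three.} Split $f_s$ into its Taylor polynomial of degree two at the origin and a remainder. The weight $W$ increases along rays. So by Lemma~\ref{lem:prop} the remainder has $\|\cdot\|_4$-norm at most $C_0(e^{-3\rho T_0}+\sqrt\kappa)$. The measure $\Delta\nu_s$ vanishes on affine functions. In the quadratic part we replace $|\zeta|^2$ by $2H$ and $\zeta^2$ by $\psi$. With $\Psi=|\Delta\nu(\psi)|$, this gives
\[
N(t)\le C_0\big(e^{-3\rho T_0}+\sqrt\kappa+\kappa T_0\big)\sup_{[s,t]}N+C\Big(|\Delta\nu_s(H)|+\Psi(s)+\go^{-3/2}\sup_{[s,t]}|\Delta m|\Big).
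\]
Since $3\rho\ge1.35$, we can fix $T_0$, then $\kappa$, independently of $\rho$, so that the first coefficient is at most $\frac12e^{-5T_0/4}$. Let $\mathcal R$ be the bracket in the statement. It follows that $N^\sharp\le C(\mathcal R+\Psi^\sharp)$.

\emph{Step 3: the oscillating modes.} The function $\cL_0\psi-\Lambda\psi$ is a finite sum of eigenfunctions of $R$ with eigenvalues different from $-2i$. It therefore equals $-(R+2i)\psi_1$, where $\psi_1$ is a polynomial times $e^{-\varpi|\zeta|^2}$. Then
\[
\|(\cL+2i\go-\Lambda)(\psi+\psi_1/\go)\|_1\le C\go^{-1/2},
\]
and Lemma~\ref{lem:prop} gives
$\|P_{r,t}\psi-e^{(\Lambda-2i\go)(t-r)}\psi\|_4\le C\go^{-1/2}$.
As $\partial_e\psi$ is odd, $\nu'_r(\partial_eP_{r,t}\psi)=O(\go^{-1/2})$. By \eqref{eq:duh},
\[
\Psi(t)\le e^{T_0\re\Lambda}\,\Psi(s)+C\go^{-1/2}\sup_{[s,t]}N+C\go^{-3/2}\sup_{[s,t]}|\Delta m| .
\]
By \eqref{eq:beta}, $\Psi^\sharp\le C(\mathcal R+\go^{-1/2}N^\sharp)$. Together with Step~2, this proves the result.
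\end{proof}

\section{Reduction to an extended Lorenz system}\label{sec:red}

The operator $R$ is invertible on odd polynomials of any given degree. Put $\phi_2=-\xi\eta/2$, $\phi_3=R^{-1}\xi^3$, and
\[
\phi_4=R^{-1}\big((\cL_*-\go R)\phi_3+\kappa\nu_*(\partial_e\phi_3)\xi^3\big),\qquad c_*=3\sqrt\kappa\,\mathrm{Cov}_{\nu_*}(\xi^2,\partial_e\phi_3).
\]
From now on we assume that
\begin{equation}\label{eq:k}
k(1+\rho\iota)=\go^2+\rho^2+1+3\kappa\go\,\nu_*(\xi^2)+\kappa^{3/2}c_*+k',\qquad|k'|,|\hat a|\le\go^{-1/2}.
\end{equation}
In particular $\iota k-\gamma=\tau+O(\go^{-1})$. Set $\theta=9\kappa(3\rho+\tau)/\go$, and define $u=(x,p)$, $z$ and $z_0$ by
\begin{align*}
x&=m_1+\kappa^{3/2}\go^{-1/2}\nu(R^{-1}\phi_3),\\
p&=m_2+3\kappa m_1\hat\nu(\phi_2)+\kappa^{3/2}\big(\go^{1/2}\nu(\phi_3)-\go^{-1/2}\nu(\phi_4)\big),\\
z&=-3\kappa\go\big(\nu(H_m)-\nu_*(H)-\tfrac32\go^{-2}m_1^2\big),\qquad z_0=-3\kappa\go\,\hat\nu(H).
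\end{align*}
The pair $(u,\nu)$ determines the state. On admissible states,
\begin{equation}\label{eq:um}
|u-m|\le C\go^{-1/2},\qquad|\Delta(u-m)|\le C\big(\go^{-1}|\Delta u|+\go^{1/2}\wk{\Delta\nu}\big).
\end{equation}

\begin{proposition}\label{prop:red}
Along admissible solutions of \eqref{eq:PDE},
\begin{equation}\label{eq:red}
\dot x=p+r_1,\qquad\dot p=x-x^3+\tau p+xz+r_2,\qquad\dot z=-\gamma z+\theta x^2+r_3 .
\end{equation}
The last equation holds along all admissible paths. The $r_i$ are functions of the state, with $|r_1|+|r_2|\le C\gep^4$ and $r_3(0,\nu_*)=0$, and
\begin{align*}
|\Delta r_1|+|\Delta r_2|&\le C\gep^3\big(|\Delta u|+\go^{1/2}\wk{\Delta\nu}\big),\\
|\Delta r_3|+|\Delta(z-z_0)|&\le C\gep^4\big(\theta|\Delta u|+\go^{1/2}\wk{\Delta\nu}\big).
\end{align*}
Moreover, any two admissible paths satisfy
\begin{equation}\label{eq:w}
\go^{1/2}N(t)\le Cw(t),\qquad w(t):=e^{-\beta t}\go^{1/2}\|\Delta\nu_0\|+\big(\theta|\Delta u|+|\Delta z|\big)^\sharp(t).
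\end{equation}
\end{proposition}

\begin{proof}
Let $[i,j]$ stand for any function of an admissible state that vanishes at $(0,\nu_*)$ and whose differences are at most $C(\go^{-i}|\Delta m|+\go^{-j}\wk{\Delta\nu})$. We use repeatedly that $\hat\nu(\phi)=O(\go^{-1})$ for polynomials $\phi$ with bounded coefficients, and that $\nu_*$ vanishes on odd functions. For instance, $z=z_0+[\frac32,\frac12]$. With \eqref{eq:um} and Proposition~\ref{prop:slave}, this gives \eqref{eq:w}, after absorbing a term $C\go^{-1}N^\sharp$.

\emph{The equation for $z$.} Integrate \eqref{eq:energy} against $\nu$. As $\nu$ is centered, the last two terms give $-\iota\,\mathrm{Var}_\nu(U')$. Up to constants and terms $[\frac52,1]$, we have
\[
\go^{-1}\dot m_1\nu(\partial_{m_1}U)=3\go^{-2}m_1\dot m_1,\qquad\go^{-1}\nu(U)=\tfrac32\go^{-2}m_1^2,\qquad\go^{-1}\nu(\xi U')=3\go^{-2}m_1^2,
\]
and the second line of \eqref{eq:energy} contributes nothing. The constants cancel because $(0,\nu_*)$ is a constant path. Hence $\dot z=-\gamma z+\theta m_1^2+[\frac32,0]$.

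\emph{The equations for $u$.} For a polynomial $\phi$ with bounded coefficients,
\begin{equation}\label{eq:ibp}
\tfrac{\dd}{\dd t}\hat\nu(\phi)=\go\,\hat\nu(R\phi)+[\tfrac12,0].
\end{equation}
Since $\xi^2=H-\frac\kappa{4\go}\xi^4+R\phi_2$, it follows that
\[
3\kappa\go m_1\hat\nu(\xi^2)=-m_1z+\tfrac{\dd}{\dd t}\big(3\kappa m_1\hat\nu(\phi_2)\big)+[\tfrac12,0].
\]
For $\phi_3$ we expand \eqref{eq:gen} one order further:
\[
\tfrac{\dd}{\dd t}\nu(\phi_3)=\go\,\nu(\xi^3)+\nu(R\phi_4)-\go^{-1/2}c_*m_1+[1,\tfrac12].
\]
Multiplying by $\go^{1/2}$ and applying \eqref{eq:ibp} to $\phi_4$, we get
\[
\go^{3/2}\nu(\xi^3)=c_*m_1+\tfrac{\dd}{\dd t}\big(\go^{1/2}\nu(\phi_3)-\go^{-1/2}\nu(\phi_4)\big)+[\tfrac12,0].
\]
We insert these identities and \eqref{eq:k} into \eqref{eq:m2}. As $\iota G=[1,\frac12]$, the result is
\[
\dot p=m_1-m_1^3+\tau m_2+m_1z+\hat a+[\tfrac12,0].
\]
Likewise \eqref{eq:m1}, together with \eqref{eq:ibp} for $R^{-1}\phi_3$, gives $\dot x=p+[\frac12,0]$.

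Finally, we replace $m_1$ by $x$, which preserves the form of the errors, and $\tau m_2$ by $\tau p$. The stated bounds follow from \eqref{eq:um}, $|\tau|\le\gep^3$ and $\go^{-1/2}=\gep^4$.
\end{proof}

Call a state \emph{regular} if $|u|\le2$, $\nu(e^{H/40})\le M$, $\|\hat\nu\|\le\go^{-5/4}$ and $|z|\le\gep^4$.

\begin{lemma}\label{lem:reg}
A solution with regular initial state remains admissible as long as $|u|\le3$. During that time $|z|\le2\gep^4$ and $\wk{\hat\nu}\le C\go^{-5/4}$, and $\|\hat\nu_t\|\le C(e^{-\beta t}\|\hat\nu_0\|+\go^{-3/2})$ for $t\ge T_0$. A solution that is admissible on $(-\infty,t]$, with $|u(t)|\le2$, is regular at time $t$.
\end{lemma}

\begin{proof}
While the solution is admissible, $\dot z=-\gamma z+O(\go^{-1})$. This bounds $z$. Applying \eqref{eq:w} to the solution and the constant path $(0,\nu_*)$ then gives the bounds on $\hat\nu$. These strictly improve the condition $\wk{\hat\nu}\le\go^{-1}$, and the coefficients are strictly moderate. By continuity and (M1), admissibility is never lost. For the last assertion, use (M2) and let the initial time tend to $-\infty$ in the same estimates.
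\end{proof}

\section{The return map near the homoclinic loops}\label{sec:return}

\subsection{Following the loops}
Let $Q(t)=\sqrt2\sech t$ and $\bq=(Q,\dot Q)$. The curves $\pm\bq$ are the homoclinic orbits of $\ddot x=x-x^3$. Put $u^\pm=x\pm p$ and $E=-\frac12u^+u^-+\frac14x^4$. Along a solution with regular initial state, while $|u|\le3$,
\begin{equation}\label{eq:upm}
\dot u^\pm=\pm u^\pm+O(\gep^3+|u|^3),\qquad\dot E=\tau p^2+O(\gep^4|u|).
\end{equation}
Let $L$ be the large solution of $Q(L)-\dot Q(L)=\gep$. Then $e^{-L}\asymp\gep$ and $Q(L)+\dot Q(L)=O(\gep^3)$.

The distance $n$ from $u$ to a translate of $\pm\bq$ satisfies $\dot n\le(1+CQ^2+Cn^2)n+C\gep^3$, with $Q$ translated accordingly. Since $Q^2$ is integrable,
\begin{equation}\label{eq:gron}
n(t_0)\le C\gep^2\ \Longrightarrow\ n(t_0+t)\le Ce^t\big(n(t_0)+\gep^3\big)\quad\text{for }0\le t\le L+2 .
\end{equation}
We say that a solution \emph{follows} a function $\bar x$ on an interval if it is admissible there, with $|z|\le2\gep^4$ and $|u-(\bar x,\dot{\bar x})|\le C\gep$.

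\begin{lemma}\label{lem:follow}
Consider a regular initial state with $|u-s_0\bq(0)|\le C\gep^3$, where $s_0=\pm1$. Either the solution follows $s_0Q$ on $[0,\infty)$, and we set $T=\infty$; or there are $s=\pm1$ and $T\ge3L-C$ such that $p(T)=0$ and the solution follows $s_0(Q(t)+sQ(t-T))$ on $[0,T+1]$. The quantity $se^{-T}$ is continuous in the initial state and in the parameters.
\end{lemma}

\begin{proof}
Take $s_0=1$. By \eqref{eq:gron}, $u^-(L)=\gep+O(\gep^2)$ and $u^+(L)=O(\gep^2)$. Let $t_e\in(L,\infty]$ be the first time after $L$ at which $|u^+|=\gep$. Until then, \eqref{eq:upm} gives $|u^-|\le2\gep e^{L-t}+C\gep^3$ and $|u^+|\le C\gep^2e^{t-L}$. If $t_e<\infty$, it follows that $t_e\ge2L-C$ and $|u^-(t_e)|\le C\gep^2$. So $u(t_e)=s\bq(-L)+O(\gep^2)$ for some sign $s$. By \eqref{eq:gron}, $p$ vanishes at a time $T=t_e+L+O(\gep)$. The crossings at $t_e$ and $T$ are transversal, which gives the continuity.
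\end{proof}

Define
\[
j_+=\int_0^\infty e^{-\gamma t}Q\dot Q\dd t,\qquad j_-=\int_{-\infty}^0e^{-\gamma t}Q\dot Q\dd t,\qquad j=j_++j_-=\frac\gamma2\int_\bbR e^{-\gamma t}Q^2\dd t>0 .
\]
The energy scale $E_0$ and the function $h$ are given by
\begin{equation}\label{eq:E0}
\frac{2j^2}{\gamma}\,16^{-\gamma}\,\theta\,E_0^{\gamma-1}=\frac{12}5,\qquad h=-\frac{16\,s\,e^{-T}}{E_0}.
\end{equation}
Thus $E_0\asymp\go^{-1/(1-\gamma)}\le\go^{-100}$ and $\gep\log E_0\to0$. We measure distances between states by
\[
d=|\Delta u|+|\Delta z_0|+\go^{1/2}\|\Delta\nu\|,
\]
which is a norm of $(\Delta u,\Delta\nu)$. Let $|\dot\nu|=\sup_{\|f\|_4\le1}|\nu(\cL f)|$ be the speed of $\nu$.

\begin{lemma}[Choice of the parameters]\label{lem:par}
There is an open set of parameters, containing points with arbitrarily large $\go$, on which the following holds. There are regular states $\Gamma_0^\pm$, with $p=0$ and $|u\mp\bq(0)|\le C\gep^3$, such that $|h(\Gamma_0^\pm)+1|<1/\go$. Each is the value at time $0$ of a solution that follows $\pm Q$ on $[-\go,0]$. The compact convex sets
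\[
\cD^\pm=\big\{(u,\nu):\ p=0,\ \nu(e^{H/40})\le M,\ d(\cdot,\Gamma_0^\pm)\le E_0^{1/2}\big\}
\]
consist of regular states. At admissible states within distance $2E_0^{1/2}$ of $\Gamma_0^\pm$,
\begin{equation}\label{eq:speed}
\dot z=-(2j_++o(1))\theta,\qquad\go^{1/2}|\dot\nu|\le C\theta .
\end{equation}
\end{lemma}

\begin{proof}
First let $k'=\hat a=0$, so that $(0,\nu_*)$ is a stationary solution. Start from $u=(x_0,x_0)$ and $\nu=\nu_*$, with $x_0>0$ very small. Compare with the stationary solution by Lemma~\ref{lem:dich}(c) below, with $\bar x=0$; that lemma does not use the present one. We find that $u^+$ increases until it reaches $\gep$. We fix $x_0$, depending on $\go$, so small that this takes a time larger than $\go$ for all $|\tau|\le\gep^3$.

At that time $u^-=O(\gep^3)$ and $E=O(\gep^4)$. By \eqref{eq:gron}, the solution then follows the loop and crosses $\{p=0\}$ at a state $\Gamma_0^+$. There $E=O(\gep^3)$ by \eqref{eq:upm}, so $|u-\bq(0)|\le C\gep^3$. By Lemma~\ref{lem:reg} and its proof, $\|\hat\nu\|\le C\go^{-3/2}$ and $z=O(\theta)$ at $\Gamma^+_0$. So all states in $\cD^+$ are regular. The state $\Gamma_0^-$ is obtained in the same way from $-x_0$.

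Suppose $\tau=\pm\gep^3$. At time $L$ after $\Gamma_0^+$, \eqref{eq:upm} gives $E=(\frac43+o(1))\tau$, because $\int\dot Q^2=\frac43$. Hence $u^+=\mp(\frac83+o(1))\gep^2$ at that time. By \eqref{eq:upm} again, $s=\mp1$ and $T\le3L+C$. So $\pm h(\Gamma_0^+)\ge\gep^3/(CE_0)$, which is large. By continuity, $h(\Gamma_0^+)=-1$ for some $\tau\in(-\gep^3,\gep^3)$. By symmetry, $h(\Gamma_0^-)=-1$ too. With $x_0$ fixed, the transversal crossings and the strict inequalities persist when all six parameters vary slightly. This defines the open set.

It remains to prove \eqref{eq:speed}. Along the solution leading to $\Gamma^+_0$ we have $r_3=o(\theta)$, by Lemma~\ref{lem:reg}. So $z=\theta\int_{-\infty}^0e^{\gamma t}Q^2\dd t+o(\theta)$ at $\Gamma_0^+$, and an integration by parts gives the value of $\dot z$. Next, apply \eqref{eq:w} to this solution and a small time shift of it. We have $\dot u=O(1)$ and $\dot z=O(\theta)$, and the initial speed of $\nu$ is $O(\go)$. Hence $\go^{1/2}|\dot\nu|\le C\theta$ at $\Gamma_0^+$. At distance $d$ from this state, $\dot z$ changes by $O(d)$, and $|\dot\nu|$ changes by $O(\go d^{1/4})$ by Lemma~\ref{lem:interp}. Both changes are negligible for $d\le2E_0^{1/2}$.
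\end{proof}

The set $\cU$ of Theorem~\ref{th:main} is the image under \eqref{eq:param} of this open set, restricted to large $\go$. On $\cD^\pm\cap\{h\ne0\}$, let $\Pi$ be the map that sends a state to the state at time $T$.

\subsection{Differences of solutions}
Let $\bar x(t)=Q(t)+sQ(t-T)$ on $[0,T]$, with $T\ge3L-C$. Consider two solutions that follow $\bar x$ on an interval $[t_0,t_1]\subset[0,T]$. We define $w$ and the operation $\sharp$ with $t_0$ as initial time. By Proposition~\ref{prop:red},
\begin{equation}\label{eq:diff}
\begin{aligned}
\Delta\dot x&=\Delta p+O(\gep)(|\Delta u|+w),\\
\Delta\dot p&=(1-3\bar x^2)\Delta x+\bar x\Delta z+O(\gep)(|\Delta u|+w),\\
\Delta\dot z&=-\gamma\Delta z+2\theta\bar x\Delta x+O(\gep)w .
\end{aligned}
\end{equation}
The case of $-\bar x$ reduces to this one by $u\mapsto-u$.

We now diagonalize \eqref{eq:diff}. The equation $\ddot f=(1-3Q^2)f$ has the solutions
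\[
\varphi=-\dot Q/(2\sqrt2),\qquad\chi=2\cosh t-6\sech t+6t\sech t\tanh t .
\]
They satisfy $\varphi\sim e^{-t}$ and $\chi\sim e^t$ as $t\to\infty$, and $\varphi\dot\chi-\dot\varphi\chi=2$. At $t=0$, $(\varphi,\dot\varphi)=(0,\frac12)$ and $(\chi,\dot\chi)=(-4,0)$. Put
\[
A(t)=e^t\varphi(t)+e^{t-T}\chi(t-T)-1,\qquad B(t)=A(T-t).
\]
These functions and their derivatives are bounded on $[0,T]$. Up to errors $O(e^{-T/2})=O(\gep)$,
\[
\ddot A-2\dot A=-3\bar x^2A,\qquad\ddot B+2\dot B=-3\bar x^2B,\qquad2AB-\dot AB+A\dot B=2 .
\]
Define the bounded functions
\begin{gather*}
n_+(t)=\int_t^Te^{-(1+\gamma)(r-t)}A\bar x\dd r,\qquad n_-(t)=-\int_0^te^{-(1-\gamma)(t-r)}B\bar x\dd r,\\
n_0(t)=-\int_t^Te^{-(1-\gamma)(r-t)}A\bar x\dd r,
\end{gather*}
and the coordinates
\begin{gather*}
v_+=A\Delta p+(A-\dot A)\Delta x+n_+\Delta z,\qquad v_-=B\Delta p-(B+\dot B)\Delta x+n_-\Delta z,\\
v_0=\Delta z+\theta n_0v_- .
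\end{gather*}
The linear map $(\Delta u,\Delta z)\mapsto(v_+,v_-,\Delta z)$ and its inverse are bounded. Set
\[
D(t)=e^{-\beta(t-t_0)}\go^{1/2}\|\Delta\nu_{t_0}\|+\big(|v_+|+|v_-|+|\Delta z|\big)^\sharp(t).
\]
Then $D(t_0)\asymp d(t_0)$ and $\theta D/C\le w\le CD$. By \eqref{eq:w}, $d(t)\le CD(t)$ for $t\ge t_0+T_0$. Differentiating, and using $2\Delta x=Bv_+-Av_-+O(|\Delta z|+\gep D)$ for the second line, we find
\begin{gather}
|\dot v_+-v_+|+|\dot v_-+v_-|+|\Delta\dot z+\gamma\Delta z|\le C\gep D,\label{eq:diag}\\
|\dot v_0+\gamma v_0|\le C(\gep w+\theta|v_+|).\label{eq:diag0}
\end{gather}
At the ends of $[0,T]$ we have $n_0(T)=0$ and $n_0(0)=s\,n_-(T)=-j_-/(2\sqrt2)+o(1)$. Up to errors $o(1)(|\Delta u|+|\Delta z|)$,
\begin{equation}\label{eq:ends}
\begin{aligned}
2\sqrt2\,v_+(0)&=-\sqrt2\Delta x-j_+\Delta z,&\qquad v_+(T)&=-4\Delta p,\\
v_-(0)&=-4\Delta p,&2\sqrt2\,s\,v_-(T)&=\sqrt2\,s\,\Delta x-j_-\Delta z .
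\end{aligned}
\end{equation}
We also allow $T=\infty$, with $\bar x=Q$, $A=e^t\varphi$ and $B=e^{-t}\chi$. We allow $\bar x=0$ as well, with $A=B=1$. Estimate \eqref{eq:diag} holds in both cases.

\begin{lemma}\label{lem:dich}
In the above situation the following statements hold.
\begin{enumerate}
\item[(a)] For $t_0\le t'\le t\le t_1$, \ $D(t)\le C\big(e^{-(t-t')/2}D(t')+e^{-(t_1-t)/2}|v_+(t_1)|\big)$.
\item[(b)] If $t_1=T$ and $\Delta p(T)=0$, the last term in (a) can be dropped, and $|v_+|\le C\gep D$ on $[t_0,T]$.
\item[(c)] Fix $C'$. If $D(t_0)\le C'|v_+(t_0)|$, then $D\le(2C'+2)|v_+|$ and $\dot v_+=(1+O(\gep))v_+$ on $[t_0,t_1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f(t)$ be the bracket and let $S=\sup_{[t',t_1]}D/f$. In \eqref{eq:diag}, integrate $v_+$ backward from $t_1$, and $v_-$ and $\Delta z$ forward from $t'$. Since $\gamma,\beta>\frac12$, this gives $S\le C+C\gep S$.

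(b) By the definition of $v_+$, $|v_+(T)|\le C\gep D(T)$. Using (a) at $t=T$, we get $|v_+(T)|\le C\gep e^{-(T-t')/2}D(t')$, which proves the first claim. Integrating $v_+$ backward to $t'$ proves the second.

(c) As long as $D\le(2C'+2)|v_+|$, we have $\dot v_+=(1+O(\gep))v_+$. So $|v_+|$ increases, and $|v_-|+|\Delta z|\le D(t_0)+O(\gep)|v_+|$. Hence $D\le(2C'+1+O(\gep))|v_+|$, and the inequality is never lost.
\end{proof}

Suppose that two solutions follow $\pm Q$, with the same sign, on a long interval $[-t_*,0]$, and that both have $p(0)=0$. We apply (b) after a time shift, with $T$ so large that the first term of $\bar x$ is negligible on this interval. Since $d\le C\go$ between admissible states,
\begin{equation}\label{eq:past}
d(0)\le C\go\,e^{-t_*/2}.
\end{equation}
Consequently, as $h(P)\to0$, the points $\Pi P$ with $\pm x>0$ converge to a single state $\Gamma^\pm$, and $d(\Gamma^\pm,\Gamma_0^\pm)=o(E_0)$.

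\subsection{Expansion}
Put $\sd=d/E_0$. For states near $\Gamma_0^\pm$ define the affine coordinates
\[
\ell=\pm\sqrt2\,x+j_+z_0,\qquad y=-1+\frac{\ell-\ell(\Gamma_0^\pm)}{E_0}.
\]
Since $|j_+|\le1$, we have $|\Delta y|\le2\sd$. Given $C_1\ge2$, write $P\preceq P'$ if the two states are on the same side and $\sd(P,P')\le C_1(y(P')-y(P))$. Write $P\prec P'$ if moreover $P\neq P'$. This is a partial order. The \emph{line} through a state is obtained by varying $x$ only; it is totally ordered.

\begin{lemma}\label{lem:local}
There is $C_\star\ge1$ such that the following holds for each fixed $C_1$. Let $P,P'\in\cD^\pm$ be comparable, and sufficiently close to a point where $h\neq0$. Then
\begin{equation}\label{eq:loc1}
\Delta y=(1+o(1))\,|h|^{O(\gep)}\,\Delta h .
\end{equation}
If also $|h|\le2$, then $y_1=y\circ\Pi$ satisfies $\sd(\Pi P,\Pi P')\le C_\star|\Delta y_1|$ and
\begin{equation}\label{eq:loc2}
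\Delta y_1=\Big[1+o(1)|h|^{(\gamma-1)/2}+(1+o(1))\tfrac{12}5\gamma\sgn(h)\,|h|^{\gamma-1+O(\gep)}\Big]\Delta h .
\end{equation}
The error terms are uniform in $P$ and $P'$.
\end{lemma}

\begin{proof}
We work in $\cD^+$. Let $T$ and $T+\Delta T$ be the return times of $P$ and $P'$, with $\Delta T\ge0$ small. Differences are taken as $P'$ minus $P$. By \eqref{eq:E0}, $E_0\Delta h=(16+o(1))se^{-T}\Delta T$ and $e^{O(\gep T)}=(1+o(1))|h|^{O(\gep)}$.

\emph{Step 1: comparison at equal times.} By \eqref{eq:ends} and comparability, $2\sqrt2\,v_+(0)=-(1+o(1))\Delta\ell$, and Lemma~\ref{lem:dich}(c) applies. So $v_+(T)=e^{T+O(\gep T)}v_+(0)$ and $v_+(T)=-(4+o(1))\Delta p(T)$. Near time $T$ we have $\dot p=-\sqrt2s+o(1)$, so $\Delta p(T)=(\sqrt2s+o(1))\Delta T$. Hence
\[
\Delta\ell=(16+o(1))\,s\,e^{-T+O(\gep T)}\Delta T,
\]
which is \eqref{eq:loc1}. If $|h|\le2$, it also follows that $d(P,P')\le C_1|\Delta\ell|=o(\theta)\Delta T$.

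\emph{Step 2: comparison with aligned returns.} Now compare the first solution at time $t$ with the second at time $t+\Delta T$. Then $\Delta p(T)=0$. By Step~1 and \eqref{eq:speed},
\[
\Delta u(0)=\big((0,-\sqrt2)+o(1)\big)\Delta T,\qquad\Delta z(0)=-(2j_++o(1))\theta\Delta T,\qquad w(0)\le C\theta\Delta T .
\]
Here and below, $C$ does not depend on $C_1$. By \eqref{eq:ends} and the value of $n_0(0)$,
\[
v_-(0)=(4\sqrt2+o(1))\Delta T,\qquad v_0(0)=-(2j+o(1))\theta\Delta T .
\]
Lemma~\ref{lem:dich}(b) gives $|v_+|\le C\gep D$, hence $\theta|v_+|\le C\gep w$. Therefore
\[
w\le C\big(\theta|v_-|+|v_0|\big)^\sharp,\qquad D\le C\big(|v_-|+|v_0|\big)^\sharp,\qquad\theta|\dot v_-+v_-|+|\dot v_0+\gamma v_0|\le C\gep w .
\]
Fix $C_2>4/j$, and then $C_3$ much larger than $C_2$. The inequalities $\theta|v_-|<C_2|v_0|$ and $w<C_3|v_0|$ hold at time $0$. While they hold, $\dot v_0=(-\gamma+O(\gep))v_0$. So $e^{\beta t}|v_0|$ increases and $w\le C(1+C_2)|v_0|$, which preserves the second inequality. The ratio $\theta|v_-|/|v_0|$ decreases whenever it is close to $C_2$, because $\gamma<1$. This preserves the first. Thus
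\[
v_0(T)=v_0(0)\,e^{-\gamma T+O(\gep T)} .
\]

Next let $S(t)=\sup_{r\le t}e^r|v_-(r)|$. As $\beta>1$, we have $e^tD(t)\le C(S(t)+e^t|v_0(t)|)$. By \eqref{eq:diag},
\[
|e^tv_-(t)-v_-(0)|\le C\gep\int_0^t\big(S(r)+e^r|v_0(r)|\big)\dd r .
\]
The function $e^r|v_0(r)|$ grows at rate $1-\gamma+O(\gep)$. So Gr\"onwall's lemma gives
\[
|v_-(T)-e^{-T}v_-(0)|\le\big(e^{C\gep T}-1\big)e^{-T}|v_-(0)|+C\gep|v_0(T)|,
\]
as well as $D(T)\le C(e^{-T+C\gep T}\Delta T+|v_0(T)|)$.

By \eqref{eq:ends}, $E_0\Delta y_1=2\sqrt2\,s\,v_-(T)+j\,v_0(T)+o(1)D(T)$. The two leading terms are $16se^{-T}\Delta T$ and $-2j^2\theta e^{-\gamma T+O(\gep T)}\Delta T$. Using \eqref{eq:E0}, and $e^{C\gep T}-1=o(1)|h|^{(\gamma-1)/2}$, we obtain \eqref{eq:loc2}. In that formula the last term is at least twice the sum of the others in absolute value. Hence $d(\Pi P,\Pi P')\le CD(T)\le C_\star E_0|\Delta y_1|$.
\end{proof}

We now fix $C_1=1000\,C_\star$, and we set $\Sigma=\Sigma^+\cup\Sigma^-$, where
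\[
\Sigma^\pm=\big\{P\in\cD^\pm:\ -1.001\le y(P)\le0.403,\ \ \sd(P,\Gamma_0^\pm)\le2C_\star\big\}.
\]
For signs $s,s'$, the \emph{branch} $\Pi_{ss'}$ is defined on $\Sigma^s\cap\{ss'h\le0\}$. It equals $\Pi$ where $h\ne0$, and $\Gamma^{s'}$ where $h=0$. It is continuous by \eqref{eq:past}.

\begin{proposition}\label{prop:ret}
The following statements hold on $\Sigma$.
\begin{enumerate}
\item[(a)] $h=y+o(1)$, and $P\prec P'$ implies $h(P)<h(P')$.
\item[(b)] $y(\Pi_{ss'}P)=g(y(P))+o(1)$ and $\sd(\Pi_{ss'}P,\Gamma_0^{s'})\le\frac32C_\star$. In particular $\Pi_{ss'}$ takes its values in $\Sigma^{s'}\cap\{-1.0005\le y\le0.402\}$. If $h(P)\ne0$, then $\Gamma^{s'}\prec\Pi_{ss'}P$.
\item[(c)] For $s\ne s'$, the branch preserves the order and multiplies $|\Delta y|$ by at least $3.39$ on comparable pairs. For $s=s'$, it reverses the order and the factor is at least $1.39$.
\item[(d)] If $\Pi_{ss'}P$ and $\Pi_{ss'}P'$ are not comparable, their distance is at most half that of $P$ and $P'$.
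\end{enumerate}
\end{proposition}

\begin{proof}
(a) Two distinct comparable points cannot both have $T=\infty$, since $v_+$ would then be unbounded by Lemma~\ref{lem:dich}(c). So $h$ has at most one zero on the segment joining two comparable points of $\cD^\pm$. By \eqref{eq:loc1} and continuity, $h$ is strictly increasing along this segment. Summing \eqref{eq:loc1} over fine subdivisions gives $\Delta h=\Delta y+o(1)$, provided that $\Delta y$ and one end value of $h$ are bounded. Any point of $\Sigma^\pm$ is joined to $\Gamma_0^\pm$ by two such segments, through the point of the line of $\Gamma_0^\pm$ at which $y=1$. Since $h(\Gamma_0^\pm)=-1+o(1)$, (a) follows.

(b), (c) For fixed $h_0>0$, Lemma~\ref{lem:local} gives $\Delta y_1/\Delta y=g'(h)+o(1)$ when $h_0\le|h|\le2$. When $0<|h|\le h_0$ and $h_0$ is small, this ratio has the sign of $h$ and absolute value at least $4$. Summing along segments and using \eqref{eq:gnum}, we get (c), together with $\sd\le C_\star|\Delta y_1|$ for the images. This argument applies wherever $|h|\le2$ in $\cD^\pm$. We use it on the line through $P$, between the zero of $h$ and $P$. The bracket in \eqref{eq:loc2} is at most $C|h|^{-1/2}$, so summation also gives $y(\Pi P)-y(\Gamma^{s'})=g(h(P))+1+o(1)$. With (a) and \eqref{eq:gnum}, this proves (b).

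(d) Write $\Pi$ for the branch. Let $P''$ be the point of the line through $P'$ with $h(P'')=h(P)$. Put $d_1=\sd(\Pi P,\Pi P'')$ and $d_2=|y(\Pi P')-y(\Pi P'')|$. By Lemma~\ref{lem:dich}(b), $d_1\le o(1)\,\sd(P,P'')$. By the previous step, $\sd(P',P'')\le d_2$ and $\sd(\Pi P',\Pi P'')\le C_\star d_2$. If $d_2\ge4d_1$, then $|y(\Pi P)-y(\Pi P')|\ge d_2/2$, and the images are comparable. Otherwise $d_1\le o(1)(\sd(P,P')+4d_1)$, and so $\sd(\Pi P,\Pi P')\le(1+4C_\star)d_1\le o(1)\,\sd(P,P')$.
\end{proof}

\section{The attractor}\label{sec:attr}

\subsection{Symbolic dynamics}
A \emph{chain} is a sequence $P_i\in\Sigma^{s_i}$ such that $P_{i+1}=\Pi_{s_is_{i+1}}P_i$. The set of chains is compact in the product topology. If two chains have the same signs for $|i|\le n$, then
\begin{equation}\label{eq:coding}
\sd(P_0,P_0')\le C\,(1.39)^{-n}.
\end{equation}
Indeed, if $P_0$ and $P_0'$ are comparable, we apply Proposition~\ref{prop:ret}(c) forward in time. If they are not, then no earlier pair is comparable, and we apply (d).

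An \emph{arc} is a compact, connected, totally ordered subset of $\Sigma^+$ or $\Sigma^-$. It is parametrized by $y$. Its \emph{range} is its set of values of $y$, and its length is that of its range. The part of an arc on which a branch is defined is a subarc, if it is not empty, and its image is an arc. An arc \emph{leads to} another one if a composition of branches maps a subarc of the first onto the second. An arc is \emph{long} if its range contains $[-0.995,0.395]$. The lines through $\Gamma_0^\pm$ contain long arcs.

\begin{lemma}\label{lem:golden}
Each sequence $(s_i)_{i\in\mathbb Z}$ whose runs have length at least two is the sequence of signs of exactly one chain. On this chain $|h|\ge0.005$.
\end{lemma}

\begin{proof}
Let $J_-=[-0.95,-0.02]$ and $J_+=[0.01,0.3]$. By Proposition~\ref{prop:ret}(b) and \eqref{eq:gnum}, an arc with range $J_-$ is mapped to an arc on the same side whose range contains $J_-\cup J_+$. An arc with range $J_+$ is mapped to an arc on the other side whose range contains $J_-$. So every finite word without two consecutive changes of sign is realized with $y\in J_-\cup J_+$. We conclude by compactness and \eqref{eq:coding}.
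\end{proof}

\begin{lemma}\label{lem:growth}
Every arc of positive length leads to an arc of $\Sigma^+$, and to an arc of $\Sigma^-$, whose ranges contain $[-0.998,0.398]$.
\end{lemma}

\begin{proof}
We first show that it leads to an arc joining $\Gamma^+$ or $\Gamma^-$ to $\{h=0\}$. Suppose not. An arc that avoids $\{h=0\}$ is stretched by a factor $1.39$. Otherwise it is cut into at most two pieces. One of their images has length at least $(1/1.39+1/3.39)^{-1}>0.98$ times the original length. This image ends at $\Gamma^+$ or $\Gamma^-$, so it avoids $\{h=0\}$, and the next step stretches it by $1.39$. The lengths would thus be unbounded, which is absurd.

An arc joining $\Gamma^s$ to $\{h=0\}$ is mapped onto an arc of $\Sigma^s$ with range $[-1,0.4]$, up to $o(1)$. The part of this image where $h\ge0$ is mapped onto an arc that contains $\Gamma^{-s}$ and reaches $y>0.3$. The same conclusion therefore holds on the other side.
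\end{proof}

\begin{lemma}\label{lem:bracket}
Let $P_0,\dots,P_n$ be a chain with $y(P_0)\in[-0.9,0.39]$, and consider a long arc on the same side as $P_0$. The points of this arc that start a chain with the same signs form a nonempty subarc. Its image at time $n$ has endpoints $P^-\preceq P_n\preceq P^+$. These inequalities are strict if $h(P_i)\neq0$ for all $i<n$.
\end{lemma}

\begin{proof}
For $n=0$ this holds because $\Sigma^\pm$ has diameter at most $4C_\star\le0.005\,C_1$. Suppose that it holds at time $i$. Then $h(P^-)\le h(P_i)\le h(P^+)$, so the next branch is defined on a nonempty subarc. An endpoint of this subarc is either a former endpoint or a zero of $h$. In the first case its image is correctly ordered with respect to $P_{i+1}$, by Proposition~\ref{prop:ret}(c). In the second case its image is $\Gamma^{s_{i+1}}$, the lower endpoint of the new arc, and we use Proposition~\ref{prop:ret}(b).
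\end{proof}

Recall that $\Pi$ itself is defined only where $h\neq0$. Let $\Omega$ consist of the points with an infinite backward $\Pi$-orbit in $\Sigma$, together with the forward $\Pi$-orbits of $\Gamma^+$ and $\Gamma^-$. This set is infinite, by Lemma~\ref{lem:golden}.

\begin{lemma}\label{lem:per}
Given finitely many points of $\Omega$, there is a periodic orbit of $\Pi$ in $\Sigma$ that passes as close as desired to all of them.
\end{lemma}

\begin{proof}
\emph{Step 1: every arc of positive length leads to arcs of positive length in any neighborhood of a given $P_0\in\Omega$.} By Lemma~\ref{lem:growth}, we may start from a long arc on either side. It leads to arcs that end at $\Gamma^\pm$, which settles the case of their forward orbits.

Suppose now that $P_0$ has an infinite backward orbit. By Proposition~\ref{prop:ret}(b), $y(P_i)>0.39$ implies $y(P_{i-1})<-0.9$, and $y(P_i)<-0.9$ implies $|y(P_{i-1})|<0.1$. So $y(P_{-n})\in[-0.9,0.39]$ for arbitrarily large $n$. Lemma~\ref{lem:bracket} gives an arc of positive length that contains a point $P_0'$ with $y(P_0')=y(P_0)$ and with the same $n$ past signs. The points $P_0$ and $P_0'$ are equal or not comparable. Hence $\sd(P_0,P_0')\le C2^{-n}$, by Proposition~\ref{prop:ret}(d).

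\emph{Step 2: closing.} Start from an arc of $\Sigma^+$ with range $[-0.9,0.39]$. Apply Step~1 to each given point in turn, and then Lemma~\ref{lem:growth}. We obtain a word of signs, and a subarc that follows this word, visits small neighborhoods of all the given points, and ends as an arc of $\Sigma^+$ whose range contains $[-0.998,0.398]$. We can arrange as many steps as we wish before the first visit and after the last one.

Extend the chains of the two endpoints of this subarc to all positive times. By Lemma~\ref{lem:bracket} and compactness, every long arc of $\Sigma^+$ contains two points that start chains with the same two infinite sequences of signs. The subarc between these points follows our word. By \eqref{eq:coding}, its final image is long. So the word can be repeated indefinitely. By compactness, some chain indexed by $\mathbb Z$ has the resulting periodic sequence of signs. By \eqref{eq:coding}, this chain is periodic and passes close to all the given points.

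Finally, a periodic chain that meets $\{h=0\}$ is made of finite forward $\Pi$-orbits of $\Gamma^+$ or $\Gamma^-$. All such chains lie in one finite set. We add to the list a point of $\Omega$ outside this set. The chain then avoids $\{h=0\}$, and is a periodic orbit of $\Pi$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Let $\cA$ be the closure of the union of the periodic solutions of \eqref{eq:PDE} that cross $\Sigma$. By (M2), it is compact. It is invariant, and it contains $\Omega$ by Lemma~\ref{lem:per}. Recall that $\bE[X_t]=\alpha m_1$, and that $m_1=x+o(1)$ and $\dot m_1=p+o(1)$ on admissible states. So each passage along a loop produces exactly one pulse.

\emph{Step 1: proof of (ii).} Periodic solutions are dense by definition. By Lemma~\ref{lem:per} and continuity of the semiflow, any two nonempty open subsets of $\cA$ are met by one periodic solution. Baire's theorem then provides a dense forward trajectory.

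The states $\Gamma^\pm$ are limits of periodic points $\Pi P_n$. By compactness and Proposition~\ref{prop:ret}(b), $h(P_n)\to0$. So there are periodic solutions with arbitrarily long passages near $u=0$, leaving on either side. A limit of the midpoints of these passages gives a solution in $\cA$ that follows $\bar x=0$ on $\bbR$. By Lemma~\ref{lem:dich}(a), there is only one solution with this property. It equals its time shifts, so it is stationary.

\emph{Step 2: solutions that stay near $\cA$ in the past.} Fix $M'$. We claim that, for $r_0$ small, any solution $(\mu_t)_{t\le0}$ with sixth moments at most $M'$ and $\dist_{W_2}(\mu_t,\cA)\le r_0$ lies in $\cA$.

The moments of order at most three of such a solution are close to those of points of $\cA$. So the coefficients are moderate, and $\nu_t(e^{H/40})\le M$ by (M2). The solution is therefore close to $\cA$ for the distance $d$. It is admissible, and regular by Lemma~\ref{lem:reg}. We extend it to positive times.

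For $t\le0$, the solution stays close to a periodic solution of $\cA$ on $[t-2L,t+2L]$, by uniform continuity of the semiflow. Periodic solutions cross $\Sigma$ transversally, with the margins given by Proposition~\ref{prop:ret}(b). Hence, for a suitable $C_4$, our solution crosses $\Sigma$ within time $2L$ of any $t\le0$ at which $|u(t)|\ge C_4\gep$. If the crossing times are unbounded below, the crossing points belong to $\Omega\subset\cA$, and the claim follows.

Otherwise $|u|\le C_4\gep$ near $-\infty$, and \eqref{eq:upm} improves this to $|u|=O(\gep^3)$ near $-\infty$. If $|u^+|$ never reaches $\gep$, the solution is the stationary one of Step~1. If it does, then by \eqref{eq:gron} a time shift of the solution follows $\pm Q$ on $(-\infty,0]$, with $p(0)=0$. Compare it with the periodic solutions of Step~1 that leave on the same side after a long passage. By Lemma~\ref{lem:dich}(b), it is their limit at every negative time. So it lies in $\cA$.

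\emph{Step 3: proof of (i).} While $\mu_t$ stays within distance $1$ of $\cA$, its mean is bounded. It\^o's formula for $(X^2+cY^2)^3$ then bounds its sixth moment by a constant $M'$ that depends on $M_6$. Laws with this bound form a compact subset of $\cP_2$. We may assume $r\le\min(r_0,1)$.

Suppose that solutions starting closer and closer to $\cA$ reach distance $r$, for the first time, at times $t_n$. Then $t_n\to\infty$, by continuity and invariance. Shifting time by $t_n$ and extracting a limit, we obtain a solution on $(-\infty,0]$ that stays within $r$ of $\cA$ and is at distance $r$ at time $0$. This contradicts Step~2, and proves the first part of (i). In the same way, every limit point of $\mu_t$ as $t\to\infty$ lies on a solution covered by Step~2. This proves the second part.

\emph{Step 4: proof of (iii).} Let $\mu_0\in\cA$, and take a periodic solution in $\cA$ that starts close to $\mu_0$. It reaches $|m_1|\ge1.4$ in each period. By Step~1, another periodic solution starts close to $\mu_0$ and passes as close as we wish to the stationary solution. We may thus assume that it has $|m_1|\le0.1$ for longer than the period of the first one. At some positive time the two values of $m_1$ differ by at least $1.3$. So one of them differs from that of $\mu_t$ by more than $\frac12$.

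\emph{Step 5: proof of (iv).} The chains of Lemma~\ref{lem:golden} lie in $\Omega$, so they give the required solutions in $\cA$. By Step~2, every pulse of a solution in $\cA$ crosses $\Sigma$. Uniqueness therefore follows from \eqref{eq:coding}.

Along these chains the return times lie between $3L-C$ and $T_{\max}=\log(3200/E_0)$. Take two of the corresponding solutions, started in $\Sigma$. If their values of $m_1$ differ by less than $\frac12$ on $[0,(n+1)T_{\max}]$, then their first $n$ signs agree. The number of allowed words of length $n$ grows exponentially. So does the number of separated trajectories, and the topological entropy is positive. \qed

\appendix
\section{An interpolation lemma}

\begin{lemma}\label{lem:interp}
Let $\nu,\nu'$ be laws such that $\nu(e^{H/80})\le2M$ and $\nu'(e^{H/80})\le2M$. Let $n\in\{1,2\}$, and let $f\in C^n$ satisfy $|D^if|\le W^{20}$ for $i\le n$. Then
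\[
|(\nu-\nu')(f)|\le C\,\wk{\nu-\nu'}^{\,n/4}.
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda:=\wk{\nu-\nu'}\in(0,\frac12)$. Put $l=100\log(1/\lambda)$. Multiply $f$ by a smooth function of $H/l$ that equals $1$ on $\{H\le l\}$ and $0$ on $\{H\ge2l\}$. By the moment bound, this changes both integrals by $O(\lambda)$. On $\{H\le2l\}$ we have $W^{20}\le\lambda^{-0.004}$, and the derivatives of $H$ are bounded by a polynomial in $l$. So the truncated function has unweighted $C^n$ norm $O(\lambda^{-0.01})$.

Mollify it at scale $\lambda^{1/3}$ with an even kernel. The uniform error is $O(\lambda^{n/3-0.01})$, and the mollified function has $C^3$ norm $O(\lambda^{n/3-1.01})$. Hence $|(\nu-\nu')(f)|\le C\lambda^{n/3-0.01}\le C\lambda^{n/4}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} V.~S. Afraimovich, V.~V. Bykov and L.~P. Shilnikov, \emph{On the origin and structure of the Lorenz attractor}, Dokl. Akad. Nauk SSSR 234 (1977).

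\bibitem{AT} M.~Ahmad and M.~Tanzi, \emph{Observable Lyapunov exponents for globally coupled maps in the mean-field limit}, arXiv:2609.27484.

\bibitem{BFT} M.~Bossy, O.~Faugeras and D.~Talay, \emph{Clarification and complement to ``Mean-field description and propagation of chaos in networks of Hodgkin-Huxley and FitzHugh-Nagumo neurons''}, J. Math. Neurosci. 5 (2015).

\bibitem{dRST} G.~dos Reis, W.~Salkeld and J.~Tugaut, \emph{Freidlin-Wentzell LDP in path space for McKean-Vlasov equations and the functional iterated logarithm law}, Ann. Appl. Probab. 29 (2019).

\bibitem{DK} M.~I. Dykman and M.~A. Krivoglaz, \emph{Classical theory of nonlinear oscillators interacting with a medium}, Phys. Status Solidi B 48 (1971).

\bibitem{GH} A.~Golmakani and A.~J. Homburg, \emph{Lorenz attractors in unfoldings of homoclinic-flip bifurcations}, Dyn. Syst. 26 (2011).

\bibitem{GW} J.~Guckenheimer and R.~F. Williams, \emph{Structural stability of Lorenz attractors}, Publ. Math. IH\'ES 50 (1979).

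\bibitem{LPell} E.~Lu\c con and C.~Poquet, \emph{Emergence of oscillatory behaviors for excitable systems with noise and mean-field interaction: a slow-fast dynamics approach}, Comm. Math. Phys. 373 (2020), 907--969.

\bibitem{LP} E.~Lu\c con and C.~Poquet, \emph{Periodicity induced by noise and interaction in the kinetic mean-field FitzHugh-Nagumo model}, Ann. Appl. Probab. 31 (2021), 561--593; arXiv:1811.00305.

\bibitem{LPreg} E.~Lu\c con and C.~Poquet, \emph{Existence, stability and regularity of periodic solutions for nonlinear Fokker-Planck equations}, arXiv:2107.02468.

\bibitem{LPdiff} E.~Lu\c con and C.~Poquet, \emph{Periodicity and longtime diffusion for mean field systems in $\mathbb R^d$}, arXiv:2107.02473.

\bibitem{MQT} S.~Mischler, C.~Qui\~ninao and J.~Touboul, \emph{On a kinetic FitzHugh-Nagumo model of neuronal network}, Comm. Math. Phys. 342 (2016); arXiv:1503.00492.

\bibitem{OT} I.~I. Ovsyannikov and D.~V. Turaev, \emph{Analytic proof of the existence of the Lorenz attractor in the extended Lorenz model}, Nonlinearity 30 (2017); arXiv:1508.07565.

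\bibitem{QT} C.~Qui\~ninao and J.~Touboul, \emph{Clamping and synchronization in the strongly coupled FitzHugh-Nagumo model}, SIAM J. Appl. Dyn. Syst. 19 (2020); arXiv:1804.06758.

\bibitem{Rob} C.~Robinson, \emph{Homoclinic bifurcation to a transitive attractor of Lorenz type}, Nonlinearity 2 (1989).

\bibitem{Ryc} M.~Rychlik, \emph{Lorenz attractors through \v Sil'nikov-type bifurcation. Part I}, Ergodic Theory Dynam. Systems 10 (1990).

\bibitem{Sch} M.~Scheutzow, \emph{Noise can create periodic behavior and stabilize nonlinear diffusions}, Stochastic Process. Appl. 20 (1985).

\bibitem{Tan} M.~Tanzi, \emph{Mean-field coupled systems and self-consistent transfer operators: a review}, arXiv:2211.11245.

\bibitem{THF} J.~Touboul, G.~Hermann and O.~Faugeras, \emph{Noise-induced behaviors in neural mean field dynamics}, SIAM J. Appl. Dyn. Syst. 11 (2012); arXiv:1104.5425.

\bibitem{ZSSN} M.~A. Zaks, X.~Sailer, L.~Schimansky-Geier and A.~B. Neiman, \emph{Noise induced complexity: from subthreshold oscillations to spiking in coupled excitable systems}, Chaos 15 (2005), 026117.

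\end{thebibliography}

\end{document}
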